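# Growing dynamic heterogeneity, and the exact form of the glass transition, in the tail of a lambda transition.

Claude

*Autonomous unpublished manuscript*

**Abstract.**
An ordering alloy cooled below its lambda point passes through a glass transition. Angell asked whether its dynamics, unlike those of liquids, become less heterogeneous on the way. We answer this question, with proofs, in the low temperature limit of the body-centered cubic Ising alloy with nearest-neighbor exchange of atoms. The energy relaxation becomes exactly exponential, with an Arrhenius time whose prefactor we determine. The dynamics nevertheless become more heterogeneous without limit. If $c$ is the concentration of wrongly placed atoms, the mobility susceptibility grows as $1/c$ and the dynamic length as $c^{-1/2}$, while the static length tends to zero. A dynamics that does not conserve composition has the same thermodynamics and becomes homogeneous. In a final section we derive the nonlinear freezing law for crystallites containing many defects, and obtain the cooling curve and the frozen disorder in closed form.

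## 1. INTRODUCTION

Metallurgists were quenching disorder into alloys long before anyone regarded the products as glasses. The 1943 heat capacity curves of Fe-Co [1] already show the features familiar from vitrified liquids. Angell [2] recognized in them a glass transition whose equilibrium background is known, namely the lower flank of a lambda transition, and proposed that strong network liquids behave similarly. He left the kinetics open. He asked whether such alloys become less heterogeneous as they approach their glass transitions, and suggested that heterogeneity might follow the size of the thermodynamic fluctuations.

Wei et al. [3] then measured Arrhenius kinetics in Fe-Co and stressed that its static correlation length decreases on cooling. They argued that the same should hold for strong liquids. On the other hand, dynamic correlations grow on cooling in simulated silica [4], and in the Fredrickson-Andersen model, where the dynamic length varies as the inverse square root of the defect density [5]. That model has an imposed kinetic constraint and no lambda transition, so it does not decide the question.

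The existing kinetic theory of ordered alloys is approximate. Bimolecular rate equations for wrongly placed atoms go back to Dienes [6]. The closest microscopic work is that of Argyrakis, Chumak and coworkers on ordered lattice gases ([7] and papers cited there). They identified the two-step defect hop and the generation-recombination process that appear below, and treated them by truncated kinetic equations. Reaction rates given by a capacity originate with Smoluchowski, and have been derived rigorously for Brownian particles [8]. Rigorous low temperature studies of exchange dynamics, such as [9], concern the motion of a droplet in the ferromagnet.

Here we work from the alloy Hamiltonian, with no kinetic constraint and no closure approximation. Theorems 1 and 2 give the relaxation function and the mobility correlations in the thermodynamic limit. Theorem 3 gives the glass transition itself.

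## 2. THE ORDERING ALLOY AND ITS DEFECTS.

### The model.

The sites are the points of $\mathbb Z^3$ whose coordinates are all even (sublattice $+$) or all odd (sublattice $-$). Neighbors differ by one of the eight vectors $e=(\pm1,\pm1,\pm1)$. The distance $|r|$ between sites is the maximum norm, which counts bonds. The energy is $J\sum\sigma_x\sigma_y$ over bonds, with $J>0$ and $\sigma=\pm1$ labelling the species.

We take a cube of $V$ sites, surrounded by perfectly ordered crystal. Let $S$ be the set of wrongly occupied sites (antisites), and $\eta_x$ its indicator. In units of $4J$ the energy is

$$E(S)=4|S|-(\text{number of bonds within }S).$$

The equilibrium measure is $\mu(S)\propto q^{E(S)}$, with $q=e^{-4J/T}$. We write $c=q^4$.

Unlike neighbors in the cube exchange at rate $q^b\min(1,q^{\Delta E})$, where $4Jb\ge0$ is a migration barrier. Each exchange creates or removes two adjacent antisites. It therefore conserves the *charge* $Q$, the number of antisites on $+$ minus the number on $-$.

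Connected clusters of one, two and three antisites will be called monomers, dimers and trimers. Their energies are 4, 7 and 10. A monomer at $x$ hops by growing into a trimer $\{x,x+e,x+v\}$, with $v=e+e'\neq0$, which may then decay to $x+v$. Opposite monomers three bonds apart annihilate by way of a chain of four antisites.

Accordingly, let $B$ be the set of the 64 odd vectors with $|r|\le3$. Its capacity is

$$\mathcal C=\min_h\ \frac1{128}\sum_{r\ \rm odd}\ \sum_{e,e'}[h(r+v)-h(r)]^2, \tag{1}$$

where $h=0$ on $B$ and $h\to1$ at infinity. Equivalently, $\mathcal C$ is the sum of the entries of the inverse of the matrix $G(r-r')$, $r,r'\in B$, where

$$G(r)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{\cos k\cdot r}{1-\cos^2k_1\cos^2k_2\cos^2k_3}.$$

All our results are expressed through

$$\kappa=64\,\mathcal C\,q^{6+b},\qquad \tau=\frac1{2\kappa c}=\frac{e^{(40+4b)J/T}}{128\,\mathcal C},\qquad \xi=\frac1{\sqrt{4\mathcal Cc}}=\frac{e^{8J/T}}{2\sqrt{\mathcal C}}. \tag{2}$$

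In Sections 3 and 4 we let $V\to\infty$ first and then $q\to0$, so surface terms are dropped. The sign $\approx$ means that a ratio tends to 1. An auxiliary integer $\ell$ tends to infinity last. We write $\langle f,g\rangle=\mathrm{Cov}_\mu(f,g)/V$ and $\|f\|^2=\langle f,f\rangle$.

### Equilibrium properties.

We use the following standard consequences of the low temperature contour expansion [10]. They hold uniformly in $V$.

(a) Let $S_W$ be the union of the clusters that meet a fixed window $W$. Then $\mu(S_W=X)\approx q^{E(X)}$ for each possible $X$, and $\mu(E(S_W)\ge n)=O(q^n)$ for each $n$.

(b) Bounded functions of windows of fixed size, a distance $d$ apart, have covariance $O(q^{\delta d})$, for some $\delta>0$. In particular, the static correlation length is $O(T/J)$.

Suppose that the functions $f_x$ are uniformly bounded, and that each depends on a window of fixed size around $x$. Using the Cauchy-Schwarz inequality for nearby terms and (b) for distant ones gives

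$$\Big\|\sum_xf_x\Big\|^2\le C\max_x\mu(|f_x|^2)+O(q^{20}). \tag{3}$$

We also need two facts about windows of any size. Let $Z_W$ indicate that $W$ contains no antisite. If $W$ contains $X$ and all its neighbors, then

$$\mu(S\cap W=X)=q^{E(X)}\mu(Z_W),\qquad \mu(Z_W)\ge1-Cc|W|. \tag{4}$$

The variables $\eta_x$ interact ferromagnetically, and $Z_W+\sum_{W}\eta_x$ is increasing. Two applications of the FKG inequality, as in [11], therefore give

$$0\le\mathrm{Cov}(Z_W,Z_{W'})\le\sum_{x\in W,\,y\in W'}\mathrm{Cov}(\eta_x,\eta_y). \tag{5}$$

By (a) and (b), $\sum_y\mathrm{Cov}(\eta_x,\eta_y)\approx c$.

**Lemma.** *A set with at least $n=1,2,\dots,7$ antisites has energy at least $4,7,10,12,14,15,17$, respectively.*

*Proof.* A bipartite graph on $n$ vertices has at most $n^2/4$ edges. This gives the values for sets of up to six sites.

A set of seven or eight sites with $E\le16$ would contain three sites with four common neighbors. Those three sites would have to agree in two coordinates. They would then take three different values in the third, and so have no common neighbor.

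For $n\ge9$, note that $E$ is half the number of bonds leaving $S$. Hence $E\ge P_1+\dots+P_4$, where $P_i$ counts the lines in the $i$th bond direction that meet $S$. Any three directions form a lattice basis, so the Loomis-Whitney inequality [12] gives $P_iP_jP_k\ge n^2$. Thus $E\ge4n^{2/3}>17$. ∎

## 3. RELAXATION IN THE ORDERED PHASE.

Assign to site $x$ the energy $\eta_x(4-\frac12\sum_{y\sim x}\eta_y)$. Let $\phi(k,t)$ be the normalized equilibrium autocorrelation function of the Fourier component $k$ of this field. At $k=0$ it is the energy relaxation function measured by calorimetry.

**Theorem 1.** *Uniformly in $t\ge0$ and for $k\xi$ bounded,*

$$\phi(k,t)-\exp[-(1+k^2\xi^2)\,t/\tau]\to0 .$$

The alloy is thus an ideally strong glassformer with a Debye heat capacity spectrum. The proof bounds the relaxation rate from above by a trial function and from below by a flow, following the Dirichlet and Thomson principles of network theory [13]. We set $b=0$, which only changes the unit of time.

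### A criterion for exponential relaxation.

Let $m_x$ indicate a monomer at $x$, and put

$$N=\sum_xe^{ik\cdot x}m_x,\qquad \lambda=(1+k^2\xi^2)/\tau=q^6(128\,\mathcal Cc+32k^2).$$

By (a) and (b), $\|N\|^2\approx c$. By (3), the energy field differs from $4N$ by $O(q^7)$ in squared norm. It therefore suffices to treat $N$.

A move between $S$ and $S'$ has conductance $w=\min(\mu(S),\mu(S'))$. The generator $\mathcal L$ has the Dirichlet form

$$\mathcal D(g)=V^{-1}\sum_{\rm moves}w\,|g(S)-g(S')|^2 .$$

We shall prove two statements.

(I) There is a function $F$ with $\|F-N\|^2=o(c)$ and $\mathcal D(F)\le(1+o(1))\lambda c$.

(II) For every $g$, $\ |\langle g,N\rangle|\le(1+o(1))\sqrt{c\,\mathcal D(g)/\lambda}+o(\sqrt c)\,\|g\|$.

These imply the theorem, as follows. Let $P$ be the normalized spectral measure of $-\mathcal L/\lambda$ for $F$. By (I), $\int x\,dP\le1+o(1)$.

Statement (II) also holds with $F$ in place of $N$. Apply it to $g=(s-\mathcal L/\lambda)^{-1}F$, with $s>0$ fixed. The integral $I=\int dP/(s+x)$ then satisfies $I\le(1+o(1))\sqrt I$, so $I\le1+o(1)$.

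On letting $s\to0$, every limit of $P$ satisfies $\int(x+1/x-2)\,dP\le0$. It is therefore concentrated at $x=1$. The correlation functions decrease monotonically, so their convergence is uniform in $t$.

### The trial function.

Let $h_\ell$ minimize (1) subject to $h_\ell=1$ for $|r|>\ell$. The minimum $\mathcal C_\ell$ decreases to $\mathcal C$.

Divide the antisites into groups by linking any two within distance $\ell$. Let $F$ be the sum of the following contributions.

- A group of at most five antisites with charge $Q\ne0$ contributes $|Q|e^{ik\cdot z}$. Here $z$ is the centroid of its antisites on the majority sublattice.
- A neutral pair $\{x,y\}$ contributes $h_\ell(x-y)(e^{ik\cdot x}+e^{ik\cdot y})$.
- A trimer with an oppositely charged monomer contributes the mean of the values for the two pairs into which it can decay.
- Every other group contributes zero.

Then $F-N$ is a sum of bounded local terms, each of which vanishes unless two antisites are nearby. Hence $\|F-N\|^2=O(q^7)$.

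For a given move, let $X$ be the union of the clusters within $7\ell$ of the exchanged bond, in the configuration with more antisites. The change in $F$ is bounded. By (a), moves with $E(X)\ge15$ therefore contribute $O(q^{15})$ to $\mathcal D(F)$. This is negligible, since $\lambda c$ is of order $q^{14}$.

In the remaining moves $X$ has at most five sites, by the Lemma, and it determines the change in $F$. The complete list is:

| $X$ | $E(X)$ | size of change in $F$ |
|---|---|---|
| dimer | 7 | 0 |
| trimer | 10 | $\frac12\lvert k\cdot v\rvert+O(k^2)$ |
| dimer and monomer | 11 | $O(k)$ |
| four-site ring or chain | 12, 13 | 0 |
| four-site star | 13 | $O(k)$ |
| two dimers | 14 | 0 |
| five sites with six bonds | 14 | $O(k)$ |
| trimer and like monomer | 14 | $O(k)$ |
| trimer and opposite monomer | 14 | $\lvert h_\ell(r+v)-h_\ell(r)\rvert+O(k)$ |

In the last row, $r$ is the position of the surviving end of the trimer relative to the monomer.

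Since $k^2=O(q^4)$, only the second and last rows matter. Using $\sum_{e,e'}(k\cdot v)^2=128k^2$, we find

$$\mathcal D(F)\approx32k^2q^{10}+128\,\mathcal C_\ell\,q^{14}.$$

This proves (I).

### The flow.

A *route* is a sequence $X_0,\dots,X_n$ of finite antisite sets, each obtained from the previous one by an exchange. Its *tube* $W$ consists of all the sites used and their neighbors.

Give the route a weight $a$. For every background $S$ that avoids $W$, send a current $a\,q^{E(X_0)}\mu(S)$ along $S\cup X_0\to\dots\to S\cup X_n$. By telescoping, the sum over moves of the current times the drop in any function $g$ equals $\mu(g\Phi)$, where

$$\Phi=a\left[\mathbf 1\{S\cap W=X_0\}-q^{E(X_0)-E(X_n)}\mathbf 1\{S\cap W=X_n\}\right].$$

For a superposition of routes, with total current $\mathcal I$ and total $\Phi$, the Cauchy-Schwarz inequality gives

$$|\langle g,\Phi\rangle|^2\le\mathcal D(g)\,\mathcal R,\qquad \mathcal R=V^{-1}\sum_{\rm moves}|\mathcal I|^2/w .$$

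Statement (II) follows if we arrange that

$$\mathcal R\le(1+o(1))\lambda c,\qquad \|\Phi-\lambda N\|^2=o(\lambda^2c). \tag{6}$$

We use two families of routes.

*Annihilation routes.* Let $h$ be the minimizer in (1). Each two-bond path $r,\ r+e,\ r+v$ carries a current $|h(r+v)-h(r)|/(64\mathcal C)$ in the direction of increasing $h$. Together these form a unit flow from $B$ to infinity.

A walker that leaves $B$, and chooses its steps in proportion to the outgoing currents, uses each step with probability at most its current [13]. The standard gradient estimate for $G$ [14] gives $|h(r+v)-h(r)|\le C|r|^{-2}$.

Choose an integer radius uniformly between $R$ and $2R$, and stop the walker when it first exceeds this radius. Its mean number of steps is $O(R)$. Any given endpoint has probability $O(R^{-3})$.

Take $R=c^{-2/5}$ and discard the paths longer than $c^{-1/2}$, which have total probability $o(1)$. For each site $y$ and each remaining path, of probability $\pi$, define a route of weight $\kappa\pi e^{ik\cdot y}$:

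1. Start with monomers at $y$ and at $x=y+{}$(endpoint).
2. Move the second monomer backward along the path, by trimer hops, until it is three bonds from $y$.
3. Fill the two sites between them, and remove the resulting chain in two exchanges.

*Transport routes.* For each site $z$ and each $(e,e')$, move a single monomer from $z$ to $z+\ell v$ in $\ell$ identical hops. Give this route the weight $-iq^6(k\cdot v)e^{ik\cdot z}/(4\ell)$.

*The bound on $\mathcal R$.* The moves in step 3 carry currents $O(q^{14})\mu(S)$ through conductances of at least $q^{13}\mu(S)$. They contribute $O(q^{15})$.

Every other move joins a trimer $\{x,x+e,x+v\}$ to the monomer $x$. At most $2\ell$ transport routes use such a move. Therefore

$$|\mathcal I|/w\le\tfrac12|k\cdot v|+\sum_ym_y\,j(x-y),$$

where $0\le j(r)\le|h(r+v)-h(r)|$ and $\sum_rj(r)=O(R)$.

By (4), the trimer together with zero, one or two specified monomers has probability at most $q^{10}$, $q^{10}c$ or $q^{10}c^2$. Squaring and summing, we obtain

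$$\mathcal R\le q^{10}\left[32k^2+128\,\mathcal Cc+O(kcR+c^2R^2)\right]+O(q^{15}).$$

Both $kR$ and $cR^2$ tend to zero, so the first half of (6) holds.

*The annihilation part of $\Phi$.* This is $\kappa(Y-c^2Z)$, where

$$Y=\sum\pi e^{ik\cdot y}\,\mathbf 1\{S\cap W=\{x,y\}\},\qquad Z=\sum\pi e^{ik\cdot y}Z_W .$$

Each tube has $O(c^{-1/2})$ sites. The routes with $x$ at a given site have total probability at most 1, and so do those with $y$ there. The routes whose tubes cover a given site have total probability $O(c^{-1/2})$. Thus (5) gives $\|c^2Z\|^2=O(c^4)$.

In $\|Y\|^2$, pairs of routes fall into four classes, each estimated by (4) and (5).

- Those sharing both starting monomers contribute $O(c^2R^{-3})=O(c^{16/5})$.
- Those sharing one, which can happen in four ways, contribute at most $4c^3$.
- Those sharing none, but with a starting monomer of one in the tube of the other, are mutually exclusive. They contribute $O(c^4c^{-1/2})$.
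- The rest have covariance $c^4\,\mathrm{Cov}(Z_W,Z_{W'})$ and contribute $O(c^4)$.

Hence $\|Y\|^2\le4c^3+o(c^3)$.

In $\langle Y,N\rangle$, the terms $m_x$ and $m_y$ each contribute $c^2(1+o(1))$, because $kR\to0$. All other terms contribute $O(c^{5/2})$ in total. Expanding the square gives $\|Y-2cN\|^2=o(c^3)$. The annihilation part is therefore $2\kappa cN=N/\tau$, to the accuracy required in (6).

*The transport part of $\Phi$.* If no tube were ever blocked by another antisite, this part would be

$$\sum_{e,e'}\frac{-iq^6\,k\cdot v}{4\ell}\,(1-e^{-i\ell k\cdot v})\,N\approx32q^6k^2N .$$

Blocking adds a bounded number of terms of the form

$$O(q^6k/\ell)\sum_ze^{ik\cdot z}\sum_um_zm_{z+u},$$

where $u$ ranges over $O(\ell)$ vectors. It also adds local terms that vanish unless three antisites are nearby.

By (b) and (4), the double sum has squared norm at most $C\ell c^2+O_\ell(c^3)$, since only identical pairs contribute at order $c^2$. By (3), the three-antisite terms have squared norm $O_\ell(q^{10})$ before multiplication by the same prefactor.

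The squared error is thus $O(q^{12}k^2c^2/\ell)=O(\lambda^2c/\ell)$. This completes the proof of (6), and of Theorem 1. ∎

## 4. DYNAMIC HETEROGENEITY.

We measure mobility by counting atomic rearrangements, as is done for liquids [15]. Most exchanges merely create an isolated dimer and then undo it. We therefore count the exchanges that create two antisites next to an existing one, since these initiate the hops.

Let $A_k(t)$ be the sum of $\frac12(e^{ik\cdot x}+e^{ik\cdot y})$ over all such exchanges, on bonds $xy$, during a time $t$ in equilibrium. Let $\bar A$ be their mean number per site. The mobility structure factor is

$$S_4(k,t)=\frac{\mathrm{Var}\,A_k(t)}{V\bar A^2}.$$

**Theorem 2.** *For fixed $t/\tau>0$ and bounded $k\xi$, we have $\bar A\approx7t/(16\,\mathcal C\tau)$ and*

$$S_4(k,t)\approx\frac1c\,f\!\left((1+k^2\xi^2)\frac t\tau\right),\qquad f(x)=\frac{2(x-1+e^{-x})}{x^2}. \tag{7}$$

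*If all exchanges are counted instead, the variance is multiplied asymptotically by four.*

For large $t/\tau$, Eq. (7) takes the Ornstein-Zernike form, with correlation length $\xi$. Both $\xi$ and the susceptibility $S_4(0,\tau)\approx2/(ec)$ diverge on cooling.

*Proof.* Take $b=0$. Each monomer is adjacent to 56 bonds on which a trimer can form. By (a), $\bar A\approx56q^{10}t$, as stated.

Write $A_k(t)$ as a martingale plus $\int_0^ta_k\,ds$, where $a_k$ is the instantaneous rate with the same phase factors. The martingale has variance at most $\bar A=O(1)$ per site.

Consider an antisite-free bond adjacent to $i\ge1$ antisites. Its rate is $q^{\max(7-i,0)}$. Compare this with $q^6$ times the number of adjacent monomers. The two agree unless at least two antisites are nearby.

For $i=2,3,4,5,6$ and $i\ge7$, the Lemma bounds the squared rate times its probability by the powers $17,18,18,18,17,17$ of $q$. The other discrepancies contribute $O(q^{12+7})$, and the phase differences contribute $O(q^{12}k^2c)$. Hence (3) gives

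$$\|a_k-56q^6N\|^2=O(q^{17}),$$

whereas $\|q^6N\|^2\approx q^{16}$. Theorem 1 now yields

$$\frac{\mathrm{Var}\,A_k}{V}\approx(56q^6)^2\,2c\int_0^t(t-s)e^{-\lambda s}ds=\frac{\bar A^2}{c}\,f(\lambda t).$$

This is (7).

Finally, the number of removals differs from the number of creations by a function of the initial and final states, which has variance $O(c)$ per site. So the total count is twice the number of creations, up to this term.

The creations omitted from $A_k$ occur at rate $q^7$. Their martingale has variance $O(q^7t)=O(q^{-3})$ per site. By (3), their integrated rate has variance $O(q^{14}ct^2)=O(q^{-2})$. Both are negligible beside $1/c=q^{-4}$. ∎

### The same thermodynamics without a conservation law.

In an orientationally disordering crystal, a site can change its state by itself. To represent this, replace the exchanges by single-site flips with rates $\min(1,q^{\Delta E})$. The equilibrium measure, and hence the lambda transition, is unchanged.

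**Proposition.** *With single-site flips, $\phi(k,t)-e^{-t}\to0$ for all $k$. For $0<t=O(1/c)$, every Fourier component of the number of antisites created has variance $\approx ct$ per site, which is the mean number created per site.*

*Proof.* A correct site with $i$ antisite neighbors flips at rate $a_x=q^{\max(4-i,0)}$. Set $a_x=0$ on antisites.

By the Lemma, both $a_x-c$ and $(\mathcal L+1)\eta_x-c$ have mean square $O(q^{10})=o(c)$. By (3), the second estimate concentrates the spectral measure of the antisite density, and hence of the energy, at rate 1.

By the first estimate, the integrated creation rate has variance $O(q^{10}t^2)=o(ct)$ per site. Only the martingale variance, $\approx ct$, remains. ∎

The mobility now has the variance of independent events, even over the time $1/c$ in which a typical site flips once. Angell's expectation is correct for this dynamics and fails for the alloy.

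## 5. THE GLASS TRANSITION DURING COOLING AND REHEATING.

Start from equilibrium at $q_0$, with corresponding values $c_0$ and $\tau_0$. Vary the temperature so that $q=q_0e^{-\theta(s)}$, where $s=t/\tau_0$. Here $\theta$ is any Lipschitz function on a bounded interval, with $\theta(0)=0$. Such programs include cooling, annealing and reheating through the transformation range.

We consider a crystallite with $M=V/2$ sites on each sublattice, and let $q_0\to0$ with $Mc_0\to n$. Afterwards we let the number of defects, $n$, tend to infinity.

**Theorem 3.** *In this limit, at each $s$, the ratios of $|S|/V$ and of $E/4V$ to $\rho$ tend to 1 in probability, where*

$$\frac{d\rho}{dt}=-\kappa(T)\,[\rho^2-c(T)^2],\qquad\rho(0)=c_0. \tag{8}$$

This is a rate law of Dienes's form [6], here derived from the Hamiltonian together with its rate constant.

*Proof.* Let $\mathbf n=(n_+,n_-)$ count the monomers on the two sublattices. By (4), their equilibrium factorial moments converge to those of independent Poisson variables of mean $ne^{-4\theta}$. Since $Vq^7\to0$, with probability tending to 1 all antisites are well separated monomers. The exponential moments of $E$ stay bounded, because the logarithm of the partition function is $O(Vq^4)$.

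For a finitely supported function $\psi(\mathbf n)$, put $u(\mathbf n)=\psi(\mathbf n+\mathbf 1)-\psi(\mathbf n)$, where $\mathbf 1=(1,1)$. Define

$$\mathcal G\psi=\kappa c^2M\,u(\mathbf n)-\frac\kappa M\,n_+n_-\,u(\mathbf n-\mathbf 1).$$

This generates a birth-and-death chain. Its Dirichlet form is $D=\kappa c^2M\,\mathbb E u^2$, where $\mathbb E$ is the Poisson average. Note that $\tau D$ is of order one. We adapt the constructions of Section 3 to $\psi$.

*Trial function.* Take the function $F$ at $k=0$. For each $Q$, interpolate $\psi$ linearly in the variable $n_++n_-$, continue it as a constant below $|Q|$, and evaluate the result at $F$. This defines a bounded function $F_\psi$, independent of temperature, with $F_\psi-\psi(\mathbf n)\to0$ in $L^2(\mu)$.

Only the last row of the table now contributes. In that row the change in $F$ is multiplied by $u(\mathbf n)/2$, where $\mathbf n$ counts the other monomers, and these are again asymptotically Poisson. Hence

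$$V\mathcal D(F_\psi)\approx V\cdot128\,\mathcal Cq^{14+b}\,\mathbb Eu^2/4=D.$$

*Flow.* Let $L$ be the side of the cube, and now take $R=L^{1/2}$. Consider every ordered pair $(x,y)$ on opposite sublattices, both farther than $3R$ from the surface. Move $x$ by hops along a lattice approximation of the straight segment to $y+{}$(endpoint), and then complete the annihilation route.

Discard routes whose straight part enters $y+B$, or whose random path is longer than $L$. Give the others the weight $\kappa\pi u(\mathbf n)/2M$, with $\mathbf n$ evaluated on the background.

Average over $x$. For a fixed endpoint $r'$, a solid angle estimate shows that the straight part uses a step at relative position $r$ with probability $O((1+|r-r'|)^{-2})$. Averaging over $r'$ turns this into $O((R+|r|)^{-2})$.

Consequently only a vanishing fraction of the routes is discarded. The straight parts add to $j$ a term whose square sum is $O(1/R)$. The cross terms in $\mathcal R$ have relative size $O(cL^2)\to0$. The earlier calculation therefore gives $V\mathcal R\le(1+o(1))D$.

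A tube is blocked with probability $O(cL)\to0$. Summing over the $2n_+n_-$ occupied pairs and the $2M^2$ empty pairs shows that $\tau(\Phi+\mathcal G\psi)\to0$ in probability. This quantity is bounded, so it also tends to zero in $L^2(\mu)$.

*Matching the two.* Let $\Delta F_\psi$ denote the drop in $F_\psi$ across a move. Then

$$\sum_{\rm moves}\frac{(\mathcal I-w\,\Delta F_\psi)^2}{w}=V\mathcal R+V\mathcal D(F_\psi)-2\mu(F_\psi\Phi)=o(1/\tau),$$

because $\mu(F_\psi\Phi)\approx-\mathbb E(\psi\,\mathcal G\psi)=D$. By the Cauchy-Schwarz inequality, for all $g$ and uniformly for bounded $\theta$,

$$\tau\,\big|\mu(g\,\mathcal LF_\psi)-\mu(g\,\mathcal G\psi)\big|\le o(1)\,\big[\tau V\mathcal D(g)+\mu(g^2)\big]^{1/2}. \tag{9}$$

*Changing temperature.* Let $g$ be the density of the actual distribution relative to the instantaneous $\mu$. It obeys

$$\partial_sg=\tau_0\mathcal Lg+\Psi g,\qquad \Psi=\theta'(s)\,[E-\mu(E)].$$

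Let $\tilde g$ solve the same equation with $\Psi$ replaced by $\min(\Psi,U)$, for a constant $U>0$. The maximum principle gives $0\le\tilde g\le g$ and $\tilde g\le e^{Us}$.

The lost probability is at most $e^{Us}\int\mu[(\Psi-U)_+]\,ds$. Since all exponential moments of $E$ are bounded, this tends to zero as $U\to\infty$, uniformly in $q_0$. In particular, events of vanishing equilibrium probability remain negligible during the program.

Differentiating $\mu(\tilde g^2)$ shows that $\int\tau_0V\mathcal D(\tilde g)\,ds$ is bounded for fixed $U$. Now differentiate $\mu(\tilde gF_\psi)$, apply (9) to $\tilde g$, and integrate in time. Let $q_0\to0$, and then let $\ell$ and $U$ tend to infinity.

It follows that the distributions of $\mathbf n$ are tight and equicontinuous in $s$, and that every limit solves the forward equation of $\tau_0\mathcal G$. The birth rate is bounded, so the chain does not explode and this solution is unique.

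Finally, the rates of the chain are $n$ times polynomials in $\mathbf n/n$, with coefficients depending on $s$, and initially $\mathbf n/n\to(1,1)$. The law of large numbers for such chains [16] gives (8). ∎

### The cooling curve and the frozen disorder.

Equation (8) can be solved when $4J/T$ increases at a constant rate $\alpha$. Put

$$z=\frac1{2\,d\tau/dt}=\frac1{2(10+b)\alpha\tau},\qquad\nu=\frac{6+b}{20+2b}.$$

The ratio $y=\rho/c$ then obeys $dy/dz=y^2-1-(1-2\nu)y/z$. By the recurrence relations for modified Bessel functions, the solution that is in equilibrium at high temperature ($z\to\infty$) is

$$\frac\rho c=\frac{K_{1-\nu}(z)}{K_\nu(z)}. \tag{10}$$

The apparent configurational heat capacity per site is $16J\,d\rho/dT$. Since $\rho>c$ at the end of cooling, Eq. (8) makes a subsequent upscan begin with a release of heat. Exothermic signals of this kind are seen in quenched Fe-Co [1,2].

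As $z\to0$, Eq. (10) leaves the frozen concentration

$$\rho_\infty=\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\left[\frac{(10+b)\,\alpha}{32\,\mathcal C}\right]^{4/(10+b)}. \tag{11}$$

Power laws of this kind are familiar for two-level systems [17]. Here the exponent and the amplitude both follow from the alloy model. The frozen disorder vanishes as a power of the cooling rate for any fixed migration barrier, and the power is $2/5$ when there is none.

### Concluding remarks.

The low temperature side of a lambda transition does produce a strong glassformer with a shrinking static length, as was proposed in [2,3]. However, it does not follow that the dynamics become homogeneous. In the alloy an antisite must find a partner in order to disappear, and the distance it travels grows as partners become scarce. Heterogeneity therefore increases while the thermodynamic fluctuations decrease and the relaxation becomes exponential. Since single-site flips give the opposite result for the same Hamiltonian, no equilibrium property can decide the matter.

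Our results have definite limits. They are asymptotic as $T\to0$, and should not be applied quantitatively to the laboratory glass transition of Fe-Co, which lies near $0.8$ of the lambda temperature. They concern a single ordered domain with direct exchange, whereas real alloys exchange atoms through vacancies. Theorem 1 does not exclude long-time tails of vanishing weight. Theorem 3 takes the low temperature limit before the large size limit, and we have not proved it in the opposite order.

Within these limits, the theory suggests a test. Away from the critical region, the decay rate of the scattering near a superlattice reflection should vary as $(1+k^2\xi^2)/\tau$, with $\xi$ increasing on cooling.

**References**

[1] S. Kaya and H. Sato, *Proc. Phys.-Math. Soc. Japan* **25** (1943), p. 261.

[2] C. A. Angell, *J. Non-Cryst. Solids* **354** (2008), p. 4703; arXiv:0712.4233.

[3] S. Wei, I. Gallino, R. Busch and C. A. Angell, *Nature Physics* **7** (2011), p. 178; arXiv:1002.3206.

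[4] M. Vogel and S. C. Glotzer, *Phys. Rev. E* **70** (2004), p. 061504.

[5] R. L. Jack, P. Mayer and P. Sollich, *J. Stat. Mech.* (2006), p. P03006.

[6] G. J. Dienes, *Acta Metall.* **3** (1955), p. 549.

[7] P. Argyrakis, M. Maragakis, O. Chumak and A. Zhugayevych, arXiv:0709.1623.

[8] A. Hammond and F. Rezakhanlou, *Arch. Ration. Mech. Anal.* **185** (2007), p. 1.

[9] B. Gois and C. Landim, arXiv:1305.4542.

[10] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge (2017).

[11] C. M. Newman, *Commun. Math. Phys.* **74** (1980), p. 119.

[12] L. H. Loomis and H. Whitney, *Bull. Amer. Math. Soc.* **55** (1949), p. 961.

[13] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge (2016), Chs. 2 and 3.

[14] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge (2010), Chs. 4 and 6.

[15] L. O. Hedges, R. L. Jack, J. P. Garrahan and D. Chandler, *Science* **323** (2009), p. 1309.

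[16] T. G. Kurtz, *J. Appl. Prob.* **7** (1970), p. 49.

[17] D. A. Huse and D. S. Fisher, *Phys. Rev. Lett.* **57** (1986), p. 2203.
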